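# Split maximal orders and cusps from one term of a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas-Carmona, Bravo and Saavedra study the quotient of a Bruhat–Tits building that classifies maximal matrix orders over a curve. They prove that the split orders fill quotients $W\backslash\Sigma$ of apartments by subgroups $W\subseteq S_n$, each containing $n!/|W|$ cusps. We give a short elementary proof. A matrix that carries part of one split apartment into another acts there exactly as the monomial matrix given by any nonzero term of its determinant. We also prove that every cuspidal sector is rational, and we recover the other four theorems of their paper.

## 1. Introduction

### Setting

Let $X$ be a smooth, projective, geometrically integral curve of genus $\gamma$ over a field $k$, with function field $K$. Let $P$ be a closed point of degree $\delta$. Put $U=X\smallsetminus\{P\}$, $R=\mathcal O_X(U)$ and $V=K^n$, where $n\ge2$.

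Fix a maximal $R$-order $D=\operatorname{End}_R(L)$, where $L\subset V$ is a lattice, and let $N\subset \mathrm{GL}(V)$ be its normalizer. The maximal $X$-orders restricting to $D$ are the vertices of the Bruhat–Tits building $\mathcal B$ of $\mathrm{SL}_n(K_P)$. The *C-complex* is the quotient
$$\pi:\mathcal B\longrightarrow \mathcal C=N\backslash\mathcal B .$$
As in [ABS, §5], $\mathcal B$ has the topology obtained by gluing its simplices. A quotient complex is the quotient space together with the projected singular simplices.

A *frame* is an ordered decomposition $V=V_1\oplus\dots\oplus V_n$ into lines such that $L=\bigoplus L_i$, where $L_i=L\cap V_i$. Its apartment is a *split apartment* ("globally split" in [ABS]). Its *class* is
$$c=([L_1],\dots,[L_n])\in\nabla:=(\operatorname{Pic}R)^{\oplus n}/\text{diagonal}.$$
Let $s:\nabla\to\operatorname{Pic}R/n\operatorname{Pic}R$ be the sum of the coordinates, and put $\Omega=s^{-1}([\det L])$. A maximal order is *split* if it is the endomorphism sheaf of a sum of line bundles.

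Sectors are open and have a vertex as tip. This loses nothing, since every sector contains such a subsector. A sector $Q$ is *cuspidal* if:

- $\pi$ is injective on $Q$, and
- for every open simplex $\tau\subset Q$, the star of $\tau$ in $\mathcal B$ is covered by the $N$-translates of its star in $Q$.

Subsectors of cuspidal sectors are cuspidal. One therefore counts them up to *equivalence*: $Q\sim Q'$ if some $N$-translate of $Q$ shares a subsector with $Q'$.

A sector is *rational* if its flag at infinity is defined over $K$. The cuspidal sectors of [BL], from which [ABS] take the notion, are rational. So are those constructed in [ABS].

### Results

**Theorem 1** ([ABS, Theorem 3.4]).

(a) *A vertex of $\mathcal C$ represents a split order if and only if it lies in $\pi(\Sigma)$ for some split apartment $\Sigma$.*

(b) *These images $\pi(\Sigma)$ are equal or disjoint, and they correspond bijectively to $S_n\backslash\Omega$. They are finite in number when $\operatorname{Pic}R$ is finite, for instance when $k$ is finite.*

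(c) *Let $\Sigma$ come from a frame of class $c$. The stabilizer $W\subseteq S_n$ of $c$ acts faithfully on $\Sigma$ by affine maps, and $\pi$ induces an isomorphism of complexes $W\backslash\Sigma\cong\pi(\Sigma)$.*

(d) *$\Sigma$ contains $n!/|W|$ cuspidal sectors with disjoint images. Conversely, every rational cuspidal sector has a subsector in a split apartment. If its image lies in $\pi(\Sigma)$, it is equivalent to exactly one of these $n!/|W|$ sectors.*

The hypothesis for finiteness in (b) and the passage to a subsector in (d) are left implicit in [ABS]. Section 6 shows that both are necessary.

**Theorem 2.** *Every cuspidal sector, in any apartment over $K_P$, is rational. Hence the word "rational" may be deleted from Theorem 1(d).*

### Previous work and what is new

Serre [Se] described the quotient of the tree, and Soulé [So] treated $R=k[t]$ in all ranks. Bravo and Loisel [BL] constructed and counted rational cuspidal sectors for Chevalley groups. For $n=2$, the split part of $\mathcal C$ was determined by Arenas-Carmona [AC]; see also Wendt's parabolic subcomplexes [We].

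For general $n$, the only proof of Theorem 1 that I know is in [ABS, §§7–8]. It puts the ring of global sections of a split order in block triangular form. It then uses idempotent lifting and the Artin–Wedderburn and Skolem–Noether theorems to find a normal form for conjugating matrices. Two further arguments with residual flags handle simplices and stars. Atiyah's Krull–Schmidt theorem [At] would shorten the step concerning vertices, but it does not by itself control simplices.

The new proof replaces all of this by Lemma 3 and Gaussian elimination. It uses no structure theory of algebras, no Krull–Schmidt theorem, and no result of [ABS] or [BL]. It is complete at the end of Section 3.

Degree counts in a determinant are a classical way to prove uniqueness of the splitting type on $\mathbb P^1$. The observation here is that *one* term of the determinant works at *all* vertices at once. Folding a star by unipotent elements obtained from Riemann–Roch is the method of [Se] and [BL].

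The later sections are supplements. Section 4 proves Theorem 2, which is not proved in [ABS]. (Rationality for a differently defined notion of cusp is discussed in [Re, §4.1].) Section 5 derives the remaining theorems of [ABS].

## 2. Standard facts

**Orders and bundles** ([Rn], [Se, II.2]). A *bundle* is a coherent subsheaf $E$ of the constant sheaf $V$ that spans $V$. The maximal $X$-orders are the sheaves $\mathcal End(E)$, and $E$ is unique up to twisting by a divisor. The same holds over $R$. Thus
$$N=\{g: gL=JL\text{ for some fractional ideal }J\}.$$
The vertices of $\mathcal B$ are the twist classes $[E]$ with $E(U)$ of the form $JL$, and $g[E]=[gE]$ for $g\in N$.

**Steinitz's theorem.** An $R$-lattice is a sum of lattices of rank one. It is determined up to isomorphism by its rank and the class of its determinant.

**Riemann–Roch.** We have $\chi(E)=\deg E+(1-\gamma)\operatorname{rk}E$. A line bundle of degree greater than $2\gamma-2$ has $H^1=0$.

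**Gaussian elimination (Bruhat decomposition).** Over any field, every flag is carried to a flag of coordinate subspaces by an upper unitriangular matrix.

**The building** ([AB, §6.9 and Ch. 11]). Put $A=\mathbb R^n/\mathbb R(1,\dots,1)$. The *gaps* of $x\in A$ are the numbers $x_i-x_{i+1}$. Let $A^+$ be the cone where all gaps are positive, and let $\varpi$ be a uniformizer at $P$.

An ordered basis $(e_i)$ of $K_P^n$ gives coordinates on its apartment, by
$$\textstyle\bigoplus\varpi^{-u_i}\mathcal O_Pe_i\longmapsto \delta u\in A .$$
The sectors $v+A^+$ have the flag $(\langle e_1,\dots,e_i\rangle)_i$ at infinity. Two sectors with the same flag share a subsector.

The simplices containing a vertex $[E]$ correspond to the flags in the fibre $E_P/\varpi E_P$. Those in a given apartment through $[E]$ correspond to the coordinate flags.

## 3. Proof of Theorem 1

The vertices of the apartment $\Sigma$ of a frame $(V_i)$ are the vertices $[E_1\oplus\dots\oplus E_n]$ with $E_i\subset V_i$. Conversely, if $[E]$ is a vertex and $E$ is a sum of line bundles, their generic fibres split $E(U)=JL$, so they form a frame. **This proves (a).**

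The vertices of $\Sigma$ arise from any one of them by twisting each $E_i$ by a multiple of $P$. Hence
$$[E_1\oplus\dots\oplus E_n]\longmapsto(\deg E_1,\dots,\deg E_n)$$
extends to an affine isomorphism $\Sigma\cong A$. In this section we use these *degree coordinates*. They are a translate of the coordinates in Section 2.

**Lemma 3.** *Let $\Sigma,\Sigma'$ be the apartments of frames $(V_j),(V'_i)$. Let $g\in N$ have components $g_{ij}:V_j\to V_i'$. Choose $\sigma\in S_n$ with all $g_{\sigma(j)j}\neq0$, which is possible because $\det g\ne0$. Let $m\in \mathrm{GL}(V)$ be obtained by keeping these $n$ components and replacing the others by zero.*

*If $x\in\Sigma$ and $gx\in\Sigma'$, then $m\in N$ and $mx=gx$.*

*Proof.* The apartments are subcomplexes and $m$ does not depend on $x$, so it suffices to treat a vertex $x=[E]$. Write $E=\bigoplus E_j$ and $gE=\bigoplus E'_i$ in the two frames. Each $g_{ij}$ maps $E_j$ into $E'_i$, so $mE\subseteq gE$. Both bundles are isomorphic to $E$, so they have the same degree. Hence $mE=gE$. Restricting to $U$ gives $mL=gL$, so $m\in N$. ∎

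### Proof of (b)

Two frames have the same class exactly when there are a fractional ideal $J$ and isomorphisms $L_i\cong JL'_i$ for all $i$. This says that an element of $N$ carries one frame to the other.

Every class of a frame lies in $\Omega$. Every element of $\Omega$ has a representative whose sum is exactly $[\det L]$, so by Steinitz's theorem it is the class of a frame. Thus
$$N\backslash\{\text{frames}\}\;\cong\;\Omega. \tag{1}$$

If $\pi(\Sigma)$ meets $\pi(\Sigma')$, Lemma 3 gives $m\in N$ carrying the first frame to a reordering of the second. Conversely, any such $m$ gives $\pi(\Sigma)=\pi(\Sigma')$. Together with (1), this proves (b).

### Proof of (c)

By (1), the permutations of the lines $V_i$ induced by elements of $N$ are exactly those in $W$. If $m\in N$ induces $\sigma$, then $mE_j\subset V_{\sigma(j)}$ has the same degree as $E_j$. So $m$ acts on $\Sigma\cong A$ by permuting the coordinates according to $\sigma$. This action of $W$ is faithful and affine.

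By Lemma 3, two points of $\Sigma$ lie in one $N$-orbit if and only if they lie in one $W$-orbit. Hence $W\backslash\Sigma\to\pi(\Sigma)$ is a continuous bijection.

It is also closed. If $Z\subseteq\Sigma$ is closed and $W$-invariant, then $NZ\cap g\Sigma=gZ$ for every $g\in N$. So $NZ$ meets each closed simplex of the subcomplex $N\Sigma$ in a closed set, and is therefore closed.

On both sides, the singular simplices are by definition the projections of those of $\Sigma$. So this homeomorphism is an isomorphism of complexes.

### Proof of (d)

Put $\kappa=2\gamma+\delta$. On the vertices of $\Sigma$, the gaps range independently over cosets of $\delta\mathbb Z$. The vertices with all gaps at least $\kappa$ therefore span the closure of a sector $Q$, with $\overline Q\subset A^+$. Call $Q$ the *standard sector* of the frame. By (c), $\pi$ is injective on $\overline Q$.

We check the condition on stars. Let $\tau\subset Q$ be an open simplex, let $[E]=[\bigoplus E_i]$ be one of its vertices, and let $\tau'$ be a simplex of $\mathcal B$ having $\tau$ as a face.

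For $i<j$, the line bundle $\mathcal H=\mathcal Hom(E_j,E_i)$ has degree at least $\kappa$. So $H^1(\mathcal H(-P))=0$, and the global sections of $\mathcal H$ surject onto its fibre at $P$. Every upper unitriangular automorphism of the fibre of $E$ therefore lifts to an upper unitriangular automorphism of $E$.

By Gaussian elimination, some such automorphism $u\in D^*$ satisfies $u\tau'\subset\Sigma$. Lemma 3, with $g=u$ and $m=1$, shows that $u$ fixes $\tau$. Thus $u\tau'$ lies in the star of $\tau$ in $\Sigma$, which is contained in $Q$. So $Q$ is cuspidal.

The $n!$ reorderings of the frame give $n!$ standard sectors in $\Sigma$, one in each cone $\sigma A^+$. The group $W$ permutes them freely. By (c), they have exactly $n!/|W|$ images, and these are pairwise disjoint.

Finally, let $Q'$ be a rational sector, with flag $(F_i)$ in $V$. The modules $(L\cap F_i)/(L\cap F_{i-1})$ are finitely generated and torsion-free, hence projective. So there is a frame $(V'_i)$ with $F_i=V'_1\oplus\dots\oplus V'_i$. Its standard sector shares a subsector with $Q'$.

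If $\pi(Q')\subseteq\pi(\Sigma)$, Lemma 3 carries $(V_i')$ to a reordering of the frame of $\Sigma$. So $Q'$ is equivalent to one of the sectors just counted. It is equivalent to only one, since their images are disjoint. ∎

## 4. Proof of Theorem 2

We use a height function of the kind familiar from Harder's reduction theory [Ha]. The point is that it is convex on any cuspidal sector.

We need two more standard facts about $\mathcal B$ [AB]. Given a simplex and a complete flag of $K_P^n$, some basis with that flag has the simplex in its apartment. On a common chamber, the coordinates from two bases differ by a permutation and a translation.

Identify $A$ with the sum-zero hyperplane of Euclidean $\mathbb R^n$, and give $\mathcal B$ the resulting metric. Let $\Lambda$ be the image of $\mathbb Z^n$ in $A$. For a complete flag $F$ of $V$ and a vertex $x=[E]$, put
$$\operatorname{gr}_iE=(E\cap F_i)/(E\cap F_{i-1}),\qquad d_F(x)=(\deg \operatorname{gr}_iE)_i\in\Lambda .$$
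Extend $d_F$ affinely over simplices. In the coordinates of a basis with flag $F\otimes K_P$, the map $d_F$ is a translation. So on any chamber, in the coordinates of any basis whose apartment contains it,
$$d_F(x)=wx+\lambda\qquad\text{for some }w\in S_n,\ \lambda\in\Lambda. \tag{2}$$

Choose a unit vector $\rho\in A^+$ such that $\langle\rho,\cdot\rangle$ is injective on $\Lambda$. This only requires avoiding countably many hyperplanes. Define
$$h(x)=\max_F\,\langle\rho,d_F(x)\rangle ,$$
and call $F$ *optimal at $x$* if it attains the maximum. At a vertex $x=[E]$,
$$\langle\rho,d_F(x)\rangle=\sum_{i<n}(\rho_i-\rho_{i+1})\deg(E\cap F_i)+\rho_n\deg E. \tag{3}$$
Degrees of subbundles of $E$ are bounded above, so only finitely many vectors $d_F(x)$ make (3) exceed a given bound. By (2), on each closed chamber $h$ is therefore the maximum of finitely many functions $\langle\rho,wx+\lambda\rangle$. In particular, optimal flags exist and $h$ is $1$-Lipschitz. It is also $N$-invariant.

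The next lemma is the classical reduction step.

**Lemma 4.** *If $F$ is optimal at a vertex $[E]$, every gap of $d_F([E])$ exceeds $-2(\gamma+\delta)$.*

*Proof.* Put $d_i=\deg\operatorname{gr}_iE$ and $G=(E\cap F_{i+1})/(E\cap F_{i-1})$. Let $t$ be the largest integer with $t\delta\le\frac12\deg G-\gamma$. Then $\chi(G(-tP))>0$, so $G$ has a line subbundle of degree at least $t\delta$. Replacing $F_i$ by the corresponding subspace cannot increase (3). Hence
$$d_i\ge t\delta>\tfrac12(d_i+d_{i+1})-\gamma-\delta. \qquad ∎$$

Now let $Q=v+A^+$ be a cuspidal sector, in the coordinates of some basis of $K_P^n$. After shrinking $Q$, we may assume that $\pi$ is injective on $\overline Q$.

**Step 1: $h$ is convex on $Q$.** Let $x\in Q$, and let $F$ be optimal at $x$. In an apartment through $x$ given by a basis with flag $F\otimes K_P$, put $y=x+\varepsilon\rho$. Then $h(y)\ge h(x)+\varepsilon$.

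For small $\varepsilon>0$, the point $y$ lies in the star of the open simplex containing $x$. So $y'=gy\in Q$ for some $g\in N$. Then $gx\in\overline Q$, and injectivity gives $gx=x$. Hence $|x-y'|=\varepsilon$, and for all $z\in Q$,
$$h(z)\ \ge\ h(y')-|z-y'|\ \ge\ h(x)+|x-y'|-|z-y'| .$$
At $z=x$, the right side is differentiable and equals $h(x)$. So the piecewise affine function $h$ has no concave corner at $x$ along any line. As $x$ was arbitrary, $h$ is convex on $Q$.

**Step 2: one rational flag has positive gaps on a subsector.** Distinct affine pieces of a convex function have distinct gradients. So $h|_Q$ has only finitely many pieces $\langle\rho,wx+\lambda\rangle$.

Let $F$ be optimal at a vertex $x\in Q$. By the choice of $\rho$, we have $d_F(x)=wx+\lambda$ for one of these finitely many pairs $(w,\lambda)$. If all gaps of $x$ are large, Lemma 4 forces $w=1$. The gaps of $d_F$ are then large at $x$, and so by (2) they are positive at every neighbour of $x$.

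A bundle $E$ has at most one flag $F$ with positive gaps. Indeed, a line subbundle other than $E\cap F_1$ maps nontrivially to some $\operatorname{gr}_jE$ with $j>1$, so it has smaller degree than $E\cap F_1$. This determines $F_1$, and we induct on the quotient.

Therefore adjacent vertices of $Q$ with large gaps have the same optimal flag. So there is a single flag $F$ of $V$ such that $d_F$ has positive gaps throughout a subsector of $Q$.

**Step 3: $F$ is the flag of $Q$.** By Gaussian elimination, some basis has the flag of $Q$ and, after a reordering, has the flag $F\otimes K_P$. Its apartment contains a subsector of $Q$. On this apartment $d_F(x)=wx+\lambda$, where $w$ is the reordering. The gaps of $wx+\lambda$ are positive on a translate of $A^+$ only if $w=1$. So $Q$ has flag $F\otimes K_P$. ∎

## 5. The other theorems of [ABS]

Write $H/n$ for $H/nH$. Let $\ell$ be the order of $P$ in $\operatorname{Pic}X/n$. Since $\operatorname{Pic}R=\operatorname{Pic}X/\langle P\rangle$, the surjection $\operatorname{Pic}X/n\to\operatorname{Pic}R/n$ has kernel of order $\ell$.

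**Corollary 5** ([ABS, Theorem 3.1]). *The vertices of $\mathcal C$ correspond to the conjugacy classes of maximal $X$-orders whose restriction to $U$ is conjugate to $D$. These orders make up exactly $\ell$ spinor genera.*

*Proof.* Such an order can be conjugated so that it restricts to $D$. A conjugation between two orders restricting to $D$ lies in $N$. This gives the first claim.

Spinor equivalence is generated by global matrices and adelic matrices of determinant $1$. Two bundles differ by an adelic matrix of determinant $1$ exactly when their determinants agree as subsheaves of $\bigwedge^nV$: choose local bases and rescale one vector by a unit. Global matrices change the determinant by arbitrary principal divisors, and twists change it by $n$ times arbitrary divisors. So spinor genera are classified by $[\det E]\in\operatorname{Pic}X/n$.

By Steinitz's theorem, the restriction to $U$ is conjugate to $D$ exactly when $[\det E]$ maps to $[\det L]\in\operatorname{Pic}R/n$. There are $\ell$ such classes. ∎

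**Corollary 6** ([ABS, Theorem 3.3]). *There are cuspidal sectors $Q_c$, for $c\in\Omega$, whose closures embed disjointly in $\mathcal C$. The complex $\mathcal C$ is obtained by gluing these closures to a connected complex $Y$ along $Z=\bigcup\pi(\partial Q_c)$, and $Y$ lies within bounded distance of $Z$. If $\operatorname{Pic}R$ is finite, $Z$ is a finite union of $(n-2)$-dimensional sector faces.*

*Proof.* Let $Q_c$ be the standard sector of a frame of class $c$. By Section 3, the closures embed disjointly and each $NQ_c$ is a union of stars. So $Y=\mathcal C\smallsetminus\bigcup\pi(Q_c)$ is a subcomplex meeting the closed sectors in $Z$. Retracting each $\overline{Q_c}$ onto its boundary retracts $\mathcal C$ onto $Y$. Hence $Y$ is connected.

Let $x$ be any vertex, and let $F$ be optimal at $x$. By Lemma 4, a fixed translation, in an apartment through $x$ with flag $F\otimes K_P$, takes $x$ to a vertex $[E]$ at which all gaps of $d_F$ are at least $\kappa$. Then $\operatorname{Ext}^1(\operatorname{gr}_jE,\operatorname{gr}_iE)=0$ for $i<j$, by Riemann–Roch. So the flag splits, and $[E]$ lies in the closure of a standard sector.

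An edge path of bounded length joins $x$ to $[E]$. If $\pi(x)\in Y$, the image of this path meets $Z$. ∎

**Corollary 7** ([ABS, Theorem 3.5]). *Let $\Gamma=K^*D^*$. The map $\phi:\Gamma\backslash\mathcal B\to\mathcal C$ is a ramified cover, that is, surjective and surjective on stars. It is locally injective at every point above each $\pi(Q_c)$. If $k$ is finite, the number of preimages of a vertex divides $|\operatorname{Pic}X/n|/\ell$, with equality when $\operatorname{Pic}^0X=0$.*

*Proof.* In either quotient, stars are the images of stars in $\mathcal B$. This gives the first claim.

A point above $\pi(Q_c)$ lies in the image of some standard sector $Q$. The elements $u$ in the proof of Theorem 1(d) lie in $\Gamma$, so this image is open. The map $\phi$ is injective on it because $\pi$ is injective on $Q$.

Consider the homomorphism $g\mapsto[J]$ on $N$, where $gL=JL$. Its kernel is $\Gamma$. By Steinitz's theorem, its image is the $n$-torsion of $\operatorname{Pic}R$. For finite $k$, it follows that
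$$|N/\Gamma|=|\operatorname{Pic}R/n|=|\operatorname{Pic}X/n|/\ell .$$
The fibres of $\phi$ are orbits of $N/\Gamma$, which gives the divisibility.

If $g$ fixes $[E]$, then $gE=E(B)$ for a divisor $B$, and comparing degrees gives $\deg B=0$. When $\operatorname{Pic}^0X=0$, the divisor $B$ is principal, so $g\in\Gamma$. In that case $N/\Gamma$ acts freely on the vertices of $\Gamma\backslash\mathcal B$. ∎

**Corollary 8** ([ABS, Theorem 3.7]). *Let $k$ be finite. The disjoint union of the complexes $\mathcal C$, over all conjugacy classes of $D$, has $|\operatorname{Pic}R/n|$ components. It has $|\operatorname{Pic}R|^{n-1}$ classes of cuspidal sectors, equally distributed among the components.*

*Proof.* By Steinitz's theorem, the conjugacy class of $D$ is determined by $[\det L]\in\operatorname{Pic}R/n$, and every value occurs. By Theorems 1 and 2, each $S_n$-orbit in $\Omega$ contributes $n!/|W|$ cusps, which is its own cardinality. So each component has $|\Omega|$ cusps. The sets $\Omega$ are the fibres of the surjective homomorphism $s$, and $|\nabla|=|\operatorname{Pic}R|^{n-1}$. ∎

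## 6. The two qualifications in Theorem 1 are necessary

**Finiteness.** The map $a\mapsto(a,-a,0,\dots,0)$ sends $\operatorname{Pic}R$ to $\ker s$, and its kernel lies in the $2$-torsion. This torsion is finite, because $\operatorname{Pic}^0X$ has finite index in $\operatorname{Pic}R$ and embeds in the points of the Jacobian. So if $\operatorname{Pic}R$ is infinite, then $\Omega$ is infinite and there are infinitely many images $\pi(\Sigma)$.

**Subsectors.** Let $n=2$, let $X$ be an elliptic curve with origin $P$, and let $M$ be a line bundle of order $2$. Take $L=(\mathcal O\oplus M)(U)$. The vertices $x_j=[\mathcal O(jP)\oplus M]$ form a split apartment with $W=S_2$.

Let $y=[E]$, where $E$ is the kernel of a map $\mathcal O\oplus M\to k(P)$ that is nonzero on both summands. The only line subsheaves of $\mathcal O\oplus M$ of nonnegative degree are $\mathcal O$ and $M$. Neither lies in $E$, and $\deg E=-1$, so $E$ is not split.

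Consider the open ray from $y$ through $x_0,x_1,\dots$. Its first edge lies in no split apartment, and is not inverted by $N$, because exactly one endpoint is split. By Theorem 1(c), the ray therefore injects into $\mathcal C$.

The star condition holds at $x_j$ for $j\ge1$ by the argument of Section 3, since $H^1(M((j-1)P))=0$. It also holds at $x_0$: the group $W$ exchanges $x_1$ and $x_{-1}$, and the diagonal automorphisms act transitively on the other neighbours. So this ray is cuspidal, but it is not contained in a split apartment.

## References

[AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[ABS] L. Arenas-Carmona, C. Bravo and I. Saavedra, *A quotient of the Bruhat–Tits building classifying maximal matrix orders over curves*, arXiv:2610.15147.

[AC] L. Arenas-Carmona, *Computing quaternion quotient graphs via representations of orders*, J. Algebra 402 (2014), 258–279.

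[At] M. F. Atiyah, *On the Krull–Schmidt theorem with application to sheaves*, Bull. Soc. Math. France 84 (1956), 307–317.

[BL] C. Bravo and B. Loisel, *Arithmetic subgroups of Chevalley group schemes over function fields I: quotients of the Bruhat–Tits building by $\{P\}$-arithmetic subgroups*, arXiv:2207.06546.

[Ha] G. Harder, *Minkowskische Reduktionstheorie über Funktionenkörpern*, Invent. Math. 7 (1969), 33–54.

[Re] M. Reversat, *Harmonic cocycles and cohomology of arithmetic groups (in positive characteristic)*, arXiv:math/9910190.

[Rn] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[So] C. Soulé, *Chevalley groups over polynomial rings*, in *Homological Group Theory*, London Math. Soc. Lecture Note Series 36, 1979, 359–367.

[We] M. Wendt, *Homology of $\mathrm{SL}_2$ over function fields I: parabolic subcomplexes*, arXiv:1404.5825.
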